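\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\p}{\mathbb P}
\newcommand{\gl}{\operatorname{GL}}
\newcommand{\spl}{\operatorname{SL}}
\newcommand{\aff}{\operatorname{Aff}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pf}{\operatorname{Pf}}
\newcommand{\h}{\operatorname{H}}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\Red}{\mathrm{Red}}
\newcommand{\Ins}{\mathrm{Ins}}
\newcommand{\Bil}{\mathrm{Bil}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\go}{\mathfrak o}
\newcommand{\gu}{\mathfrak u}
\newcommand{\gI}{\mathfrak I}
\newcommand{\kb}{\overline k}
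\newcommand{\ti}{\widetilde}
\newcommand{\lam}{\lambda}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[GIT stratification over an arbitrary field]
{On the GIT stratification of quadruples of quinary alternating forms over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the rational orbits of the prehomogeneous vector space
$(\gl_5\times\gl_4,\wedge^2\aff^5\otimes\aff^4)$ over every field.
Tajima and Yukie obtained the classification over perfect fields of
characteristic different from $2$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The subject of this paper is the prehomogeneous vector space
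\begin{equation}
G=\gl_5\times\gl_4,\quad V=\wedge^2\aff^5\otimes\aff^4 .
\end{equation}
Tajima and Yukie \cite{TY1} computed the vectors
$\beta_1,\dots,\beta_{292}$ which index its unstable GIT strata
$S_1,\dots,S_{292}$. In \cite{TY3} they showed that $61$ of these strata
are non-empty, and they determined $G_k\backslash S_{i\,k}$ when $k$ is
perfect and $\ch(k)\neq2$. We remove both assumptions.

From now on $k$ is an arbitrary field, and $S_0=V^{\sst}$.
If $k$ is imperfect, an unstable point of $V_k$ need not be destabilized by
any one parameter subgroup defined over $k$. So we first work with the
\emph{rational strata} $\cS_i(k)$, $0\le i\le292$, whose definition involves
only $G_k$ (see Section~\ref{sec:git}). They form a partition of
$V_k\setminus\{0\}$, and $\cS_i(k)=S_{i\,k}$ if $k$ is perfect.

\begin{defn}
\begin{itemize}
\item[(1)] $\Red_n(k)$ is the set of isomorphism classes of reduced
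commutative $k$-algebras of dimension $n$. The inseparable quadratic
extensions form a subset $\Ins_2(k)\subset\Red_2(k)$.
\item[(2)] $\Bil_n(k)$ is the set of similarity classes of non-degenerate
symmetric bilinear forms on $k^n$. Alternating forms are allowed if $\ch(k)=2$.
\item[(3)] A quadratic form is \emph{regular} if the radical of its polar
form contains no non-zero isotropic vector. $\Con(k)$ is the set of
similarity classes of regular ternary quadratic forms over $k$.
\end{itemize}
\end{defn}

\begin{thm}[\textbf{Main Theorem}]
\label{thm:main}
Let $k$ be any field.
\begin{itemize}
\item[(1)] Besides $\cS_0(k)$, exactly $61$ rational strata are non-empty.
Their indices do not depend on $k$.
\item[(2)] $G_k\backslash\cS_0(k)$ is in bijection with $\Red_5(k)$.
\item[(3)] For the other $61$ strata, $G_k\backslash\cS_i(k)$ is in bijection
with the following set.
\end{itemize}
\begin{center}\upshape
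\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|l|}
\hline
Set of orbits & Number of strata & Indices $i$\\ \hline
a single point & $42$ & the set $\gI_1$ in \eqref{eq:indices}\\ \hline
$\Red_2(k)$ & $10$ & $5,14,20,35,36,106,107,108,216,256$\\ \hline
$\Red_2(k)\amalg\Ins_2(k)$ & $1$ & $37$\\ \hline
$\Red_3(k)$ & $3$ & $3,42,110$\\ \hline
$\Bil_2(k)$ & $2$ & $15,70$\\ \hline
$\Bil_3(k)$ & $1$ & $1$\\ \hline
$\Con(k)$ & $2$ & $9,131$\\ \hline
\end{tabular}
\end{center}
\end{thm}

Call an orbit \emph{inseparable} if it corresponds to an algebra which is not
\'etale or to a conic which is not smooth, and \emph{separable} otherwise.
Inseparable orbits exist precisely when $k$ is imperfect of characteristic
$2$, $3$ or $5$. The next theorem locates every orbit in the geometric
stratification. Together with Theorem~\ref{thm:main}, it determines
$G_k\backslash S_{j\,k}$ for all $j$ and all $k$.

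\begin{thm}
\label{thm:geometric}
A separable orbit in $\cS_i(k)$ is contained in $S_i$. An inseparable orbit
in $\cS_i(k)$ is contained in $S_j$, where $j$ is as follows.
\begin{itemize}
\item[(1)] Let $i=0$ and let $Q\in\Red_5(k)$ correspond to the orbit.
If $Q\otimes\kb\cong\prod_r\kb[t]/(t^{n_r})$, then $j=3,37,20,33,50$ for
$(n_r)=(2,1,1,1)$, $(2,2,1)$, $(3,1,1)$, $(4,1)$, $(5)$ respectively.
Otherwise $j=15$.
\item[(2)] Let $i=37$. Then $j=15$ on the first summand of
$\Red_2(k)\amalg\Ins_2(k)$ and $j=33$ on the second.
\item[(3)] If $\ch(k)=3$, then $j=40,152,217$ for $i=3,42,110$ respectively.
\item[(4)] In the remaining cases $\ch(k)=2$, and $j$ is given by the table.
\end{itemize}
\begin{center}\upshape\footnotesize
\begin{tabular}{|c|*{15}{c|}}
\hline
$i$&3&5&9&14&20&35&36&42&106&107&108&110&131&216&256\\ \hline
$j$&37&121&224&151&40&105&150&113&75&224&227&178&258&258&280\\ \hline
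\end{tabular}
\end{center}
\end{thm}

\begin{cor}
\label{cor:count}
Including $\{0\}$, the number of orbits over an algebraically closed field is
$65$ in characteristic $2$ and $63$ in all other characteristics.
Over every finite field it is $88$.
\end{cor}

Suppose that $k$ is perfect and $\ch(k)\ne2$. In the notation of \cite{TY3}
we then have $\Red_n(k)=\mathrm{Ex}_n(k)$, $\Bil_2(k)\cong\mathrm{Ex}_2(k)$
and $\Bil_3(k)\cong\Con(k)\cong\mathrm{Prg}_2(k)$, and the orbits in
$S_{131}$ are described there by $\mathrm{IQF}_4(k)$. So $42$ strata are
single orbits and $13$ are of type $\mathrm{Ex}_2(k)$. This agrees with the
case analysis in \cite[\S12]{TY3}, although the table in the main theorem of
\cite{TY3} reads $43$ and $12$.

For the orbits over $\mathbb C$ see \cite{Oz}, and for the generic rational
orbits see \cite{WY}. Some parts of $V_k$ were already understood over all
fields. The points whose Pfaffians define a finite scheme correspond to
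Gorenstein quintic algebras, by work of Casnati \cite{Ca} and
Landesman--Vakil--Wood \cite{LVW}; see also Bhargava \cite{Bh}.
Ito, Kanemitsu, Takamatsu and Tanaka \cite{IKTT} classified non-degenerate
nets of quinary alternating forms by ternary symmetric bilinear forms, which
accounts for the geometrically semi-stable points in the case $i=1$.
Subspaces of $\wedge^2k^4$, which occur for $i=35,131,256$, are treated by
Gulde and Stroppel \cite{GS}. We are not aware of an earlier classification of
all orbits in characteristic $2$ or over imperfect fields.

The rational strata go back to Hesselink \cite{He} and were studied in detail
by Lemaire \cite{Le}. The behavior of geometric strata under change of
characteristic was studied by Clarke and Premet \cite{CP}. Our main tool is a
comparison with characteristic $0$ on the level of rational points: a point is
semi-stable over $k$ if and only if \emph{all} its lifts to a discrete
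valuation ring of characteristic $0$ are semi-stable. This allows us to use
\cite{TY3} as input. The results we take from it are stated in
Theorem~\ref{thm:TY}.

Sections~\ref{sec:notation} and \ref{sec:git} fix notation and introduce the
rational strata. Section~\ref{sec:lifting} contains the lifting criterion and
disposes of the empty strata. Sections~\ref{sec:orbits1}--\ref{sec:orbits3}
deal with some small representations, with $\wedge^2\aff^5\otimes\aff^3$, and
with $\cS_0(k)$. Theorem~\ref{thm:main} is completed in
Section~\ref{sec:nonempty}, and Theorem~\ref{thm:geometric} is proved in
Section~\ref{sec:inseparable}.

\section{Notation}
\label{sec:notation}

All groups and representations are defined over $\Z$, and a ring in a
subscript indicates points over that ring. The standard bases of $E=\aff^5$
and $F=\aff^4$ are $e_1,\dots,e_5$ and $f_1,\dots,f_4$. We put
$e_{abc}=(e_a\wedge e_b)\otimes f_c$. A string of digits denotes a coordinate
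subspace, as in the examples
\[
E_{345}=\langle e_3,e_4,e_5\rangle,\quad F_{34}=\langle f_3,f_4\rangle,\quad
[12,345;34]=(E_{12}\wedge E_{345})\otimes F_{34}.
\]

Let $T\subset G$ be the diagonal torus. We identify both its characters and
its one parameter subgroups with $\Z^9$, and write $(\ ,\ )$ for the standard
inner product. If $\lam\in\Z^9$ and $Z\subset V$ is $T$-stable, then
$Z^{\lam\ge0}$ is the span of the weight vectors in $Z$ whose weights
$\gamma$ satisfy $(\gamma,\lam)\ge0$. We define $Z^{\lam\le0}$ in the same way.

A binary form over $k$ is \emph{square-free} if it is not divisible by the
square of a non-constant form over $k$. In particular it is non-zero.
A binary quadratic form is square-free if and only if it is regular.
Taking the coordinate ring of the zero scheme identifies the similarity
classes of such quadratic forms with $\Red_2(k)$. The inverse map takes an
algebra to its norm form.

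\section{The GIT stratification}
\label{sec:git}

We number the $\beta_i$ as in \cite{TY1}, \cite{TY3} and put
\[
\theta_0=(\tfrac25,\tfrac25,\tfrac25,\tfrac25,\tfrac25,
\tfrac14,\tfrac14,\tfrac14,\tfrac14),\quad \theta_i=\theta_0+\beta_i .
\]
For $x\ne0$, let $\theta(x)$ be the point closest to the origin in the convex
hull of the weights of the non-zero coordinates of $x$. The weights of $V$ are
obtained by adding $\theta_0$ to its weights for $\spl_5\times\spl_4$, and
$\theta_0$ is orthogonal to the latter. So, by the definition of the $\beta_i$,
each $\theta(x)$ is conjugate under the Weyl group to exactly one of
$\theta_0,\dots,\theta_{292}$.

Let $Z_i$ (resp.\ $W_i$) be spanned by the coordinate vectors whose weights
$\gamma$ satisfy $(\gamma,\theta_i)=(\theta_i,\theta_i)$
(resp.\ $(\gamma,\theta_i)>(\theta_i,\theta_i)$). Let $M_i$ be the centralizer
of $\theta_i$, let $P_i=M_iU_i$ be the lower triangular parabolic subgroup with
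Levi part $M_i$, and let $\gu_i$ be the Lie algebra of $U_i$.
The group $P_i$ preserves $Z_i\oplus W_i$ and $W_i$, and $U_i$ acts trivially
on the quotient. A \emph{semi-invariant} on $Z_i$ is a relative invariant
polynomial for $M_i$ whose character is a positive multiple of $\theta_i$.
Let $Z_i^{\sst}$ be the locus where some semi-invariant is non-zero, and let
$S_i=G(Z_i^{\sst}+W_i)$. These are the objects attached to $\beta_i$ in \cite{TY3}.

We put
\begin{equation}
\label{eq:indices}
\begin{aligned}
\gI_1=\{&16,21,33,40,49,50,64,71,75,95,101,105,113,121,149,150,\\
&151,152,164,178,202,217,223,224,226,227,232,254,258,\\
&259,270,271,272,273,280,281,285,286,287,289,291,292\},\\
\gI_2=\{&1,3,5,9,14,15,20,35,36,37,42,70,106,107,108,110,131,216,256\}.
\end{aligned}
\end{equation}

\begin{thm}[Tajima--Yukie]
\label{thm:TY}
\begin{itemize}
\item[(1)] If $k$ is perfect, then $V_k\setminus\{0\}=\coprod_iS_{i\,k}$ and
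$S_{i\,k}=G_k(Z^{\sst}_{i\,k}+W_{i\,k})$.
\item[(2)] Over an algebraically closed field of characteristic $0$,
$Z_i^{\sst}$ is a single $M_i$-orbit if $i\in\{0\}\cup\gI_1\cup\gI_2$, and it
is empty otherwise.
\item[(3)] For $i\in\gI_1$ there is a point $R(i)\in Z_{i\,\Z}$ such that
$Z^{\sst}_{i\,k}=M_{i\,k}R(i)$ and $\gu_iR(i)=W_i$ over every perfect field $k$.
\end{itemize}
\end{thm}

Part (1) is \cite[Corollary 1.4]{TY0}. Parts (2) and (3) are proved in
\cite[\S\S12,13]{TY3}, except for the classical case $i=0$ (see \cite{WY}).
No condition on the characteristic is imposed there for $i\in\gI_1$.
The last equality in (3) appears there in the following form. The coordinates
of $uR(i)-R(i)\in W_i$ are integral polynomials in the entries of $u\in U_i$.
In a suitable order, each of them is up to sign a new variable plus a
polynomial in earlier variables. The differential at $u=1$ is therefore
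surjective in every characteristic.

\begin{defn}
A point $z\in Z_{i\,k}$ is \emph{$k$-semi-stable} if $z\neq0$ and
$\theta(mz)=\theta_i$ for all $m\in M_{i\,k}$. Let $\cZ_i(k)$ be the set of
such points, and put
\[
\cY_i(k)=\cZ_i(k)+W_{i\,k},\quad \cS_i(k)=G_k\cY_i(k).
\]
\end{defn}

The point $\theta_i$ and the weights of $Z_i$ lie in a hyperplane which misses
the origin. So $\theta_i$ is in the convex hull of a set of these weights if
and only if it is in the cone they generate. By duality of cones,
\begin{equation}
\label{eq:numerical}
z\in\cZ_i(k)\iff (\theta_i,\lam)\ge0\ \text{ whenever }\
M_{i\,k}z\cap Z_i^{\lam\ge0}\ne\emptyset .
\end{equation}

The next proposition belongs to the theory in \cite{He}, \cite{Le}.
For a split group the proof is short.

\begin{prop}
\label{prop:strata}
We have $V_k\setminus\{0\}=\coprod_i\cS_i(k)$ and
$G_k\backslash\cS_i(k)\cong P_{i\,k}\backslash\cY_i(k)$.
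Moreover $Z^{\sst}_{i\,k}\subset\cZ_i(k)$, with equality if $k$ is perfect.
\end{prop}

\begin{proof}
In a non-zero orbit choose $y$ with $\|\theta(y)\|$ maximal. After a
permutation we have $\theta(y)=\theta_i$, and so $y=z+w$ with $z\in Z_{i\,k}$,
$w\in W_{i\,k}$. If $m\in M_{i\,k}$ then $\|\theta(my)\|\ge\|\theta_i\|$, and
equality holds only if $mz\ne0$ and $\theta(mz)=\theta_i$. Hence $z\in\cZ_i(k)$.

The set $\cY_i(k)$ is stable under $P_{i\,k}$, and $\theta$ takes the value
$\theta_i$ on it. Suppose that $y\in\cY_i(k)$, $g\in G_k$ and $gy\in\cY_j(k)$.
Write $g=b'\sigma b$ with $b,b'$ lower triangular and $\sigma$ a pair of
permutation matrices. Then $by\in\cY_i(k)$ and $\sigma by\in\cY_j(k)$, so
$\sigma\theta_i=\theta_j$. Thus $i=j$, $\sigma\in M_{i\,k}$ and
$g\in P_{i\,k}$. This proves the first sentence.

If $(\theta_i,\lam)<0$, all semi-invariants vanish on $Z_i^{\lam\ge0}$. This
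gives the inclusion. Let $k$ be perfect and $z\in\cZ_i(k)$. By
Theorem~\ref{thm:TY}(1), $gz\in Z^{\sst}_{j\,k}+W_{j\,k}$ for some $g\in G_k$
and some $j$. By the above, $j=i$ and $g\in P_{i\,k}$. So $z\in Z^{\sst}_{i\,k}$.
\end{proof}

\begin{lem}
\label{lem:unipotent}
Let $(H,V')$ be $(G,V)$ or $(M_i,Z_i)$, and let $z\in V'_k$ have weight $d$
for $\lam\in\Z^9$. Let $\mathfrak n\subset\operatorname{Lie}(H)_k$ be the part
of positive weight and $W'\subset V'_k$ the part of weight $>d$. If
$C\subset W'$ is a graded subspace with $W'=\mathfrak nz+C$, then every point
of $z+W'$ is conjugate to a point of $z+C$ under the group
$1+\mathfrak n\subset H_k$.
\end{lem}

\begin{proof}
Let $y\in z+W'$, and let $X\in\mathfrak n$ have weight $j$. Applying $1+X$ to
$y$ does not change the components of weight $<d+j$, and it adds $Xz$ to the
component of weight $d+j$. So we can move the components into $C$ for
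$j=1,2,\dots$ in turn.
\end{proof}

In particular, if $\gu_iz=W_i$ for all $z\in\cZ_i(k)$, then
\begin{equation}
\label{eq:levi}
G_k\backslash\cS_i(k)\cong M_{i\,k}\backslash\cZ_i(k).
\end{equation}

\section{Lifting to characteristic zero}
\label{sec:lifting}

Let $\go$ be a complete discrete valuation ring with residue field $k$ whose
field of fractions $K$ has characteristic $0$. For example, one can take
$k[[t]]$ if $\ch(k)=0$ and a Cohen ring otherwise. Let $\pi$ be a uniformizer
and $\ord$ the valuation. The ring $\go[\sqrt\pi]$ is another possible choice,
and we shall use this fact twice. A \emph{lift} of $z\in Z_{i\,k}$ is a point
$\ti z\in Z_{i\,\go}$ which reduces to $z$.

\begin{prop}
\label{prop:lift}
A point $z\in Z_{i\,k}$ is $k$-semi-stable if and only if all its lifts belong
to $Z^{\sst}_{i\,K}$.
\end{prop}

\begin{proof}
We use \eqref{eq:numerical} and the equality $Z^{\sst}_{i\,K}=\cZ_i(K)$.
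Suppose that $mz\in Z_i^{\lam\ge0}$ with $m\in M_{i\,k}$ and
$(\theta_i,\lam)<0$. Lift $m$ to $\ti m\in M_{i\,\go}$ and $mz$ to
$\ti y\in Z_i^{\lam\ge0}$. Then $\ti m^{-1}\ti y$ is an unstable lift of $z$.

Conversely, let $\ti z$ be a lift such that $g\ti z\in Z_i^{\lam\ge0}$, where
$g\in M_{i\,K}$ and $(\theta_i,\lam)<0$. The parabolic subgroup of $M_i$
defined by $\lam$ preserves $Z_i^{\lam\ge0}$. By the Iwasawa decomposition we
may therefore take $g\in M_{i\,\go}$. Reduction modulo $\pi$ shows that
$z\notin\cZ_i(k)$.
\end{proof}

Combining this with Theorem~\ref{thm:TY}(2), we obtain the following.

\begin{cor}
\label{cor:empty}
If $i\notin\{0\}\cup\gI_1\cup\gI_2$, then $\cS_i(k)=\emptyset$.
\end{cor}

Consider a condition on the points of a representation which makes sense over
all fields and is invariant under the group. We say that it is
\emph{detected by lifts} if a point over $k$ satisfies it exactly when all its
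lifts satisfy it over $K$. A conjunction of such conditions is again detected
by lifts. The condition that a matrix has maximal rank is an example, since
any matrix has a lift of the same rank.

\begin{cor}
\label{cor:recognize}
Let $i\in\gI_2$. Suppose that a condition on $Z_i$ is detected by lifts.
Suppose also that in characteristic $0$ it defines a non-empty Zariski open set
which is geometrically a single orbit. Then it defines $\cZ_i(k)$ over every
field $k$.
\end{cor}

\begin{proof}
The open set is $Z_i^{\sst}$ by Theorem~\ref{thm:TY}(2). Now apply
Proposition~\ref{prop:lift}.
\end{proof}

The next lemma compares two integral points of one orbit. The idea is familiar
from Langton's work on vector bundles \cite{La}.

\begin{lem}
\label{lem:cartan}
Let $\ti z,\ti y\in Z_{i\,\go}$ be in the same $M_{i\,K}$-orbit. After each is
replaced by an $M_{i\,\go}$-translate, $\ti y=\lam(\pi)\ti z$ for some
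$\lam\in\Z^9$. The reductions then satisfy $z\in Z_i^{\lam\ge0}$,
$y\in Z_i^{\lam\le0}$, and they have the same component $z^0$ of weight $0$.
If $z\in\cZ_i(k)$, then $(\theta_i,\lam)\ge0$, and so
$\ord\Delta(\ti z)\le\ord\Delta(\ti y)$ for every semi-invariant $\Delta$.
\end{lem}

\begin{proof}
The first assertion is the Cartan decomposition. The components of weight $j$
are integral and satisfy $\ti y_j=\pi^j\ti z_j$, which gives the second.
The last follows from \eqref{eq:numerical}.
\end{proof}

\section{Rational orbits (1)}
\label{sec:orbits1}

Most of the spaces $Z_i$ with $i\in\gI_2$ are built from the three kinds of
tensors in this section. Their orbits are essentially classical. We give proofs
which cover the inseparable cases and also describe the behavior under lifting.

\subsection{Case I}

Let $n=2$ or $3$. A \emph{pencil} is a bilinear map $A:N\times X\to X'$ with
$\dim N=2$ and $\dim X=\dim X'=n$. The group is
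$\gl(N)\times\gl(X)\times\gl(X')$. We call $A$ \emph{square-free} if the binary
form $f_A(\nu)=\det A(\nu,\cdot)$ is square-free.

Let $L\in\Red_n(k)$. Choose a linear form $\tau$ on $L$ which is non-zero on
every non-zero ideal. The pairing $\tau(ab)$ identifies $L^*$ with $L$, and
$\tau$ is unique up to $L^\times$. Put $N_L=L$ if $n=2$ and $N_L=\ker\tau$ if
$n=3$. Let $A_L:N_L\times L\to L$ be the multiplication.

\begin{prop}
\label{prop:pencil}
Being square-free is detected by lifts. The pencils $A_L$ with $L\in\Red_n(k)$
form a set of representatives for the orbits of square-free pencils.
Moreover $N_LL=L$.
\end{prop}

\begin{proof}
Lifts of a square-free form are square-free by Gauss's lemma. Suppose that
$A=sA_1+tA_2$ is not square-free. As $n\le3$, we may assume that $s^2$ divides
$f_A$. Then either $A_2$ has rank at most $n-2$, or in suitable bases
$A_2=\operatorname{diag}(0,I_{n-1})$ and the $(1,1)$-entry of $A_1$ is $0$.
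In both cases there is a lift of the same shape, and its determinant is
divisible by $s^2$.

Let $A$ be square-free and let $D=\spec L\subset\p^1$ be the zero scheme of
$f_A$. The map $A:X\otimes\cO(-1)\to X'\otimes\cO$ is injective. Its cokernel
has length one at each point of $D$, so it is $\cO_D$. The cokernel determines
$A$ up to $\gl(X)\times\gl(X')$, because $X'$ is its space of sections and
$X\otimes\cO(-1)$ is the kernel of evaluation.

Up to $\mathrm{PGL}_2(k)$, an embedding $\spec L\to\p^1$ is given by a
two-dimensional subspace of $L$, taken up to $L^\times$. For $n=3$ this
subspace maps onto every proper quotient of $L$. So it contains no non-zero
ideal, and it is $N_L$ up to $L^\times$. Hence $L$ determines the orbit of $A$.

Finally, $\spec L$ embeds in $\p^1$ for every $L\in\Red_n(k)$, since $n\le 3$.
So a basis $\nu_1,\nu_2$ of $N_L$ generates the unit ideal and defines an
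embedding $(\nu_2:-\nu_1)$. Its image is the zero scheme of
$\mathrm N_{L/k}(s\nu_1+t\nu_2)=f_{A_L}$.
\end{proof}

If $n=2$ we regard $A$ as a \emph{cube} in $X_1\otimes X_2\otimes X_3$, where
$\dim X_j=2$. A square-free cube is the trilinear form $\tau(abc)$ on
$X_1^*=X_2^*=X_3^*=L$, so the three factors play the same role. It is fixed by
\begin{equation}
\label{eq:cube-stab}
\{(\alpha_1,\alpha_2,\alpha_3)\in(L^\times)^3\mid\alpha_1\alpha_2\alpha_3=1\}.
\end{equation}
Call $v\in X_1$ \emph{generic} for a cube $A$ if $v\ne0$ and the image of $A$
in $(X_1/kv)\otimes X_2\otimes X_3$ is an invertible matrix. We use the same
term for $X_2,X_3$. This condition on $(A,v)$ is detected by lifts, as one sees
by taking $v$ to be a basis vector. For $A=A_L$ it says that $kv$ is the kernel
of a unit of $X_1^*=L$. Hence $L^\times$ acts transitively on the generic vectors.

\subsection{Case II}

Let $r=2,3,4$. For $B=(B_1,\dots,B_r)\in\wedge^2k^4\otimes k^r$, consider the
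quadratic form $q_B(u)=\pf(\sum u_jB_j)$. The group is $\gl_4\times\gl_r$.

\begin{prop}
\label{prop:witt}
Regularity of $q_B$ is detected by lifts. The orbits with $q_B$ regular are in
bijection with $\Red_2(k),\Con(k),\Red_2(k)$ for $r=2,3,4$ respectively.
\end{prop}

\begin{proof}
If a lift is not regular, a primitive isotropic vector in its radical reduces
to such a vector for $q_B$. If $q_B$ is not regular, we may assume that the
first basis vector is isotropic and in the radical. Then either $B_1=0$, or we
may assume that $B_1=e_1\wedge e_2$ and that no $B_j$ involves
$e_3\wedge e_4$. A lift of the same shape is not regular.

If $q_B$ is regular, the $B_j$ are linearly independent. So we must classify
the subspaces $\Sigma\subset\wedge^2k^4$ on which $\pf$ is regular, that is,
for which $\Sigma\cap\Sigma^\perp$ is anisotropic. Passing to $\Sigma^\perp$
reduces $r=4$ to $r=2$.

Let $r\le3$. Any quadratic form on $k^r$ can be written as $b(u,u)$ with $b$
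bilinear. The graph of $b$ embeds it in the hyperbolic space of dimension $2r$,
hence in $(\wedge^2k^4,\pf)$. Suppose that $\Sigma$ and $\Sigma'$ carry similar
regular forms. Since $\wedge^2g$ multiplies $\pf$ by $\det g$, we may assume
that they are isometric. By Witt's theorem \cite[Theorem 8.3]{EKM}, an isometry
of $\wedge^2k^4$ takes $\Sigma$ to $\Sigma'$. The form on $\Sigma^\perp$ is
regular, hence non-zero. So some reflection fixes $\Sigma$, and we may take the
isometry to be proper. A proper isometry preserves the two families of planes
on the Klein quadric, so it is a scalar multiple of $\wedge^2g$ with
$g\in\gl_4(k)$.
\end{proof}

\subsection{Case III}

Let $\dim X=3$. We regard $B\in X\otimes k^2\otimes k^2$ as a linear map
$X^*\to\mathrm M_2(k)$, where $\gl_2^2$ acts on matrices by
$m\mapsto gm\,{}^th$. Call $B$ \emph{non-degenerate} if it is injective and its
image is orthogonal to an invertible matrix for the polar form of $\det$.
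We let $\gl(X)\times\gl_2^2\times\gl_r$ act on tuples $(B,\xi_1,\dots,\xi_r)$
with $\xi_j\in X^*$.

\begin{prop}
\label{prop:322}
Each of the following conditions is detected by lifts.
\begin{itemize}
\item[(1)] $r=1$, $B$ is non-degenerate and $B(\xi_1)$ is invertible.
\item[(2)] $r=2$, $B$ is non-degenerate and $\det(sB(\xi_1)+tB(\xi_2))$ is
square-free.
\end{itemize}
The orbits are in bijection with $\Bil_2(k)$ in case (1) and with $\Red_2(k)$
in case (2).
\end{prop}

\begin{proof}
Both conditions pass to lifts. If $B$ is degenerate, then it is not injective,
or we may assume that all matrices in its image have $(2,2)$-entry $0$.
Either property holds for some lift.

If $B$ is non-degenerate, we may assume that its image is orthogonal to
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Then $B$
identifies $X^*$ with the symmetric matrices, and the stabilizer of $B$ acts on
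them by $m\mapsto c\,gm\,{}^tg$ with $c\in k^\times$. This gives the orbits in
(1). Put $m_j=B(\xi_j)$. If (1) fails, we may assume that
$m_1=\operatorname{diag}(c,0)$. If (2) fails, we may assume that $m_1=0$, or
that $m_1=\operatorname{diag}(c,0)$ and the $(2,2)$-entry of $m_2$ is $0$.
Symmetric lifts of the same shape violate the condition.

For the orbits in (2), we take instead the image of $B$ to be $I_2^\perp$, on
which the stabilizer acts by conjugation and scalars. Planes in $I_2^\perp$
correspond by orthogonality to planes containing $I_2$, that is, to
two-dimensional subalgebras $L\subset\mathrm M_2(k)$. By the rational canonical
form, two such subalgebras are conjugate if and only if they are isomorphic,
and all quadratic algebras occur. Finally, $\det$ is regular on $L^\perp$ if
and only if it is regular on $L$, where it is the norm form. This means that
$L$ is reduced.
\end{proof}

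\section{Rational orbits (2)}
\label{sec:orbits2}

We now consider $Z_1=\wedge^2E\otimes F_{234}$, for which $W_1=0$.

Let $x$ be a $5\times5$ alternating matrix of linear forms in a polynomial ring
$\Lambda$ over $k$, and let $\pf(x)$ be the column vector of its signed
principal Pfaffians of order $4$. Then
$\pf(gx\,{}^tg)=(\det g)\,{}^tg^{-1}\pf(x)$, and there is a complex
\begin{equation}
\label{eq:BE}
0\to\Lambda(-5)\xrightarrow{\pf(x)}\Lambda(-3)^5\xrightarrow{\ x\ }
\Lambda(-2)^5\xrightarrow{{}^t\pf(x)}\Lambda .
\end{equation}
By \cite{BE}, it is exact if the Pfaffians generate an ideal of height $3$.

For $z\in Z_1$ the Pfaffians are quadratic forms in three variables
$u_1,u_2,u_3$. As in \cite[\S6]{TY3}, their exterior product $\Phi(z)$ is a
linear form on the six-dimensional space of quadratic forms. Equivalently, it
is a symmetric bilinear form on $F_{234}$. The map $\Phi$ is equivariant up to
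scalars, and $\Delta_1=\det\Phi$ is a semi-invariant defined over $\Z$.
The following lemma is also covered by the classification in \cite{IKTT}.

\begin{lem}
\label{lem:nets}
$\Phi$ induces a bijection from
$M_{1\,k}\backslash\{z\in Z_{1\,k}\mid\Delta_1(z)\ne0\}$ to $\Bil_3(k)$.
\end{lem}

\begin{proof}
For $c=(c_1,c_2,c_3)$ put
\[
z_c=\begin{pmatrix}
0&0&u_1&-u_2&0\\
0&0&0&u_2&-u_3\\
-u_1&0&0&c_3u_3&-c_2u_2\\
u_2&-u_2&-c_3u_3&0&c_1u_1\\
0&u_3&c_2u_2&-c_1u_1&0
\end{pmatrix}.
\]
Up to sign, the Pfaffians are $c_2u_2^2-c_3u_3^2$, $c_1u_1^2-c_2u_2^2$,
$u_2u_3$, $u_1u_3$, $u_1u_2$. So
$\Phi(z_c)=\pm\operatorname{diag}(c_2c_3,c_1c_3,c_1c_2)$. A non-degenerate
symmetric bilinear form of odd rank is not alternating, so it is diagonalizable
in any characteristic \cite[\S1]{EKM}. This proves surjectivity.

If $\Delta_1(z)\ne0$, the Pfaffians are a basis of the kernel of the linear
form $\Phi(z)$. They have no common zero in $\p^2_{\kb}$, for otherwise
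$\Phi(z)$ would be evaluation at that point and would have rank one. So
\eqref{eq:BE} is exact. Suppose that $\Phi(z')$ is similar to $\Phi(z)$.
Acting by $\gl_3(k)$ and then by $\gl_5(k)$, we may assume that $\pf(z')$ is a
non-zero multiple of $\pf(z)$. By exactness, $z'=zh$ with
$h\in\mathrm M_5(k)$. Then $zh\pf(z)=0$, so $h\pf(z)=c\pf(z)$ with $c\in k$.
The entries of $\pf(z)$ are linearly independent. Hence $h=cI_5$ and $z'=cz$.
\end{proof}

\begin{prop}
\label{prop:S1}
$\cZ_1(k)=\{z\mid\Delta_1(z)\ne0\}$. Hence
$G_k\backslash\cS_1(k)\cong\Bil_3(k)$.
\end{prop}

\begin{proof}
The inclusion $\supset$ is clear. Let $z\in\cZ_1(k)$ and let $\ti z$ be a lift.
By Proposition~\ref{prop:lift} and Theorem~\ref{thm:TY}(2), $\Phi(\ti z)$ is
non-degenerate over $K$. Diagonalize it and replace $\go$ by $\go[\sqrt\pi]$.
The diagonal entries become units times squares. By Lemma~\ref{lem:nets},
$\ti z$ is now in the $M_{1\,K}$-orbit of a point $z_c$ with
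$c_1,c_2,c_3\in\go^\times$. Lemma~\ref{lem:cartan} gives
$\ord\Delta_1(\ti z)\le\ord\Delta_1(z_c)=0$.
\end{proof}

\section{Rational orbits (3)}
\label{sec:orbits3}

We next consider $Z_0=V$, $M_0=G$. The Pfaffians of a point $x$ of $V$ define a
subscheme $X_x\subset\p^3$. Let $V^\circ\subset V$ be the open subscheme over
$\Z$ on which $X_x$ is finite. We use the following consequence of
\cite[Theorem 3.8]{Ca} and of its extension to arbitrary base schemes in
\cite[\S\S3,4]{LVW}.

\begin{thm}
\label{thm:casnati}
Let $\Lambda$ be a field or a discrete valuation ring. The map
$x\mapsto\Gamma(X_x,\cO)$ induces a bijection from
$G_\Lambda\backslash V^\circ_\Lambda$ to the set of isomorphism classes of
commutative $\Lambda$-algebras which are free of rank $5$ and have Gorenstein
fibers.
\end{thm}

In characteristic $0$, $V^{\sst}$ is the complement of an irreducible
hypersurface, and $X_x$ is \'etale of degree $5$ for $x\in V^{\sst}$ (see
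\cite{WY}). Bhargava \cite{Bh} attached a quintic ring to every point of $V$.
We derive the form of his construction that we need by using hypercohomology,
as Wood \cite{Wo} did in the quartic case.

\begin{lem}
\label{lem:ring}
There is a commutative $\Z[V]$-algebra $Q$, free of rank $5$, whose
specialization $Q(x)$ is $\Gamma(X_x,\cO)$ for points $x$ of $V^\circ$.
Its discriminant $\Delta_0$ is a semi-invariant, and
$V^{\sst}=\{\Delta_0\ne0\}$ in characteristic $0$.
\end{lem}

\begin{proof}
Consider \eqref{eq:BE} for the universal matrix, as a complex of sheaves on
$\p^3\times V$ in degrees $-3,\dots,0$. Let $Q$ be its hypercohomology in
degree $0$. The only non-zero cohomology groups of the terms are $\h^0(\cO)$
and $\h^3(\cO(-5))$, of ranks $1$ and $4$. So $Q$ is free of rank $5$.
Over $V^\circ$ the complex resolves the structure sheaf of the universal
$X_x$, and so $Q$ is an algebra there.

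A component of $V\setminus V^\circ$ of codimension one would be either a fiber
over a prime $p$ or the closure of the above hypersurface. Both meet $V^\circ$,
by Theorem~\ref{thm:casnati} applied to $\mathbb F_p^5$ and to $\Q[t]/(t^5)$.
So $V\setminus V^\circ$ has codimension at least two, and the multiplication
extends to $V$. In characteristic $0$, $\Delta_0$ has a zero but does not
vanish on $V^{\sst}$. It is therefore a constant times a positive power of the
equation of the hypersurface.
\end{proof}

\begin{prop}
\label{prop:S0}
$\cZ_0(k)=\{z\in V_k^\circ\mid X_z\text{ is reduced}\}$. Hence
$G_k\backslash\cS_0(k)\cong\Red_5(k)$.
\end{prop}

\begin{proof}
Suppose that $z\in V^\circ_k$ and that $X_z$ is reduced. For any lift $\ti z$,
the algebra $Q(\ti z)$ is free over $\go$ and reduced modulo $\pi$, so it is
reduced. Thus $Q(\ti z)\otimes K$ is \'etale and $\Delta_0(\ti z)\ne0$.
By Proposition~\ref{prop:lift}, $z\in\cZ_0(k)$.

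Conversely, let $z\in\cZ_0(k)$. We claim that every lift $\ti z$ belongs to
$V^\circ_\go$ and that $X_{\ti z}$ is a regular scheme. The algebra
$Q(\ti z)\otimes K$ is \'etale by Proposition~\ref{prop:lift}. Its maximal
order is a product of discrete valuation rings, so it has Gorenstein fibers.
By Theorem~\ref{thm:casnati} it is isomorphic to $Q(\ti y)$ for some
$\ti y\in V^\circ_\go$, and $\ti y\in G_K\ti z$. Since it contains $Q(\ti z)$,
we have $\ord\Delta_0(\ti y)\le\ord\Delta_0(\ti z)$. By Lemma~\ref{lem:cartan},
we may therefore assume that
\[
\ti y=\lam(\pi)\ti z,\quad z\in V^{\lam\ge0},\quad(\theta_0,\lam)=0 .
\]

Choose a second lift $z'$ of $z$ which lies in $V^{\lam\ge0}$. It is also
semi-stable. As $(\theta_0,\lam)=0$, the value of $\Delta_0$ at
$\lim_{t\to0}\lam(t)z'$ is $\Delta_0(z')\ne0$. So $\lam$ fixes a point of the
open orbit. The stabilizer of such a point has dimension $41-40=1$, and its
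identity component is $\{(tI_5,t^{-2}I_4)\}$. Hence $\lam$ acts trivially on
$V$ and $\ti z=\ti y$. This proves the claim.

The claim also holds over $\go[\sqrt\pi]$. So both $Q(\ti z)$ and
$Q(\ti z)[s]/(s^2-\pi)$ are regular rings. If $\pi$ were in the square of a
maximal ideal $\mathfrak p$ of $Q(\ti z)$, the second ring would be singular at
$(\mathfrak p,s)$. Therefore $Q(z)=Q(\ti z)/\pi$ is reduced. Reduced algebras
are Gorenstein, so the last assertion follows from Theorem~\ref{thm:casnati}.
\end{proof}

\section{Non-empty strata}
\label{sec:nonempty}

The $42$ indices in $\gI_1$ can be treated together.

\begin{prop}
\label{prop:SP}
If $i\in\gI_1$ then $\cS_i(k)=G_kR(i)$.
\end{prop}

\begin{proof}
We drop the index $i$. Let $\mathcal H$ be the stabilizer of $R$ in $M$, as a
group scheme over $\go$. We first show that it is smooth. We use the following
case of a theorem of Prasad and Yu \cite[Theorem 1.2]{PY}. An affine flat group
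scheme over $\go$ with fibers of finite type is smooth if
\begin{itemize}
\item[(a)] its generic fiber is connected, and has no normal subgroup
isomorphic to $\mathrm{SO}_{2n+1}$ ($n\ge1$) over $\overline K$, and
\item[(b)] the identity component of its reduced geometric special fiber is
reductive, of the same dimension as the generic fiber.
\end{itemize}

By Theorem~\ref{thm:TY}(3), the orbit of $R$ is the open set $Z^{\sst}$ over
both $\overline K$ and $\kb$. So the orbit map $M\to Z$ is flat on both fibers,
hence flat. Thus $\mathcal H$ is flat, with fibers of dimension
$\dim M-\dim Z$. Since $Z^{\sst}_{\kb}$ is one orbit, it is the non-vanishing
locus of a single semi-invariant, and so it is affine. Matsushima's criterion
\cite{Ri} now gives (b).

For every extension $K'/K$ we have $Z^{\sst}_{K'}=M_{K'}R$ and
$\h^1(K',M)=\{1\}$. Hence $\h^1(K',\mathcal H)=\{1\}$. So the generic fiber is
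a special group, and it is connected \cite{Se}. A normal subgroup
$\mathrm{SO}_{2n+1}$ would be a direct factor, since it has trivial center and
no outer automorphisms. This is impossible, because $\mathrm{SO}_{2n+1}$ has
non-trivial torsors over rational function fields over $\overline K$. So (a)
holds and $\mathcal H$ is smooth. It follows that
\begin{equation}
\label{eq:separable}
\operatorname{Lie}(M)z=Z\quad\text{for all }z\in Z^{\sst}_{\kb}.
\end{equation}

Now let $z\in\cZ(k)$. Any lift $\ti z$ lies in $Z_K^{\sst}=M_KR$. Apply
Lemma~\ref{lem:cartan} to $\ti z$ and $R$, so that $y\in M_kR$. Both $z$ and
$y$ are $k$-semi-stable, so $(\theta,\lam)=0$ by \eqref{eq:numerical}.
Semi-invariants therefore take the same values at $y$ and at $z^0$, and
$z^0\in Z^{\sst}_k$. Since $\lam$ fixes $z^0$, the equality
\eqref{eq:separable} for $z^0$ holds weight by weight. By
Lemma~\ref{lem:unipotent} for $\lam$ and for $-\lam$, both $z$ and $y$ lie in
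$M_kz^0$. Hence $\cZ(k)=M_kR$. Finally $\gu R=W$, so \eqref{eq:levi} applies.
\end{proof}

We turn to $i\in\gI_2\setminus\{1\}$. In each case we state a condition on
$z\in Z_{i\,k}$, check that it is detected by lifts, and classify the
$M_{i\,k}$-orbits which satisfy it. In characteristic $0$ each condition is
Zariski open, and the classification gives one orbit over an algebraically
closed field. So the condition defines $\cZ_i(k)$ by
Corollary~\ref{cor:recognize}. Except for $i=37$, we then show that
$\gu_iz=W_i$, so that \eqref{eq:levi} applies.

We write $E_{12}\to E_{345}$ for the subspace $\Hom(E_{12},E_{345})$ of
$\gu_i$, and similarly for other blocks. We say that some blocks \emph{give} a
subspace of $W_i$ if their image under $X\mapsto Xz$ contains it modulo the
subspaces obtained earlier.

\medskip
(1) $\cS_{35}$, $\cS_{131}$, $\cS_{256}$.

The spaces $Z_i$ are $\wedge^2E_{2345}$ tensored with $F,F_{234},F_{34}$
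respectively, and $W_i=0$. Proposition~\ref{prop:witt} gives
$\Red_2(k),\Con(k),\Red_2(k)$.

\medskip
(2) $\cS_3$. Here $Z_3=[12,345;234]\oplus[345,345;1]$ and $W_3=[345,345;234]$.

Put $N=E_{12}^*$, $X=E_{345}^*$, $X'=F_{234}$. Write $z=A+\omega\otimes f_1$,
where $A$ is a pencil and $\omega(b,c)=\det(\xi,b,c)$ with $\xi\in X$.
The condition is that $A$ is square-free and $\gu_3z=W_3$. Both
$\gu_3=\Hom(X,N)\oplus X'$ and $W_3$ have dimension $9$, so the condition
passes to lifts. The image of $(u,\ell)\in\gu_3$ is the alternating map
\begin{equation}
\label{eq:S3}
w(b,c)=A(u(b),c)-A(u(c),b)+\omega(b,c)\ell .
\end{equation}

Let $A=A_L$. If $\xi\in L^\times$, we can make $\xi=1$ by using $L^\times$ and
scaling $f_1$. If then $w=0$, putting $c=1$ gives $u(b)=u(1)b$. The ideal
$u(1)L$ lies in $N_L$, so $u=0$ and $\ell=0$. Thus the condition holds.

If $\xi=0$, the condition fails for $z$ and for a lift with $\xi=0$. Let $\xi$
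be a non-zero non-unit. Then $A$ is a direct sum of two square blocks
$N\times X_j\to X_j'$ ($j=1,2$), with $\xi\in X_1$ and $X_2\ne0$.
By \eqref{eq:S3}, the $X_2'$-component of $w(\xi,\cdot)$ is that of
$A(u(\xi),\cdot)$. It vanishes on $X_1$ and varies in a space of dimension at
most $2$. So it does not range over all of $\Hom(X/k\xi,X_2')$, whether
$\dim X_2$ is $1$ or $2$. The condition therefore fails for $z$, and also for
any lift of the same block shape. Hence it is detected by lifts, and the set of
orbits is $\Red_3(k)$.

\medskip
(3) $\cS_5$. Here $Z_5=[1234,5;12]\oplus[1234,1234;34]$ and $W_5=[1234,5;34]$.

Write $z=(v_1\wedge e_5)\otimes f_1+(v_2\wedge e_5)\otimes f_2+B$. Put
$X=E_{1234}^*$ and let $X_0\subset X$ be the annihilator of $v_1,v_2$.
The condition is that $q_B$ is regular, $v_1,v_2$ are independent, and
\begin{equation}
\label{eq:S5}
X\to\Hom(X_0,F_{34}),\quad\xi\mapsto B(\xi,\cdot)
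\end{equation}
is bijective. This passes to lifts. If $\xi\ne0$ is in the kernel, choose a
basis of $X$ in which $k\xi$ and $X_0$ are coordinate subspaces. A lift with
the same zero coordinates then violates the condition.

By Proposition~\ref{prop:witt}, we may take $B$ to be the cube $A_L$ placed in
$[12,34;34]$. In other words $X=L^2$, $F_{34}=L$, and $B$ is the determinant
over $L$. Then \eqref{eq:S5} is bijective if and only if a $k$-basis of $X_0$
is an $L$-basis of $L^2$. The group $\gl_2(L)$, acting on $F_{34}$ through the
determinant, fixes $B$ and is transitive on $L$-bases. The group $\gl(F_{12})$
is transitive on the pairs $v_1,v_2$ with a given $X_0$. So the set of orbits
is $\Red_2(k)$. The block $F_{12}\to F_{34}$ gives
$(\langle v_1,v_2\rangle\wedge e_5)\otimes F_{34}$, and $E_{1234}\to E_5$ gives
the rest of $W_5$ by \eqref{eq:S5}.

\medskip
(4) $\cS_9$. Here $Z_9=[2345,2345;123]\oplus[1,2345;4]$ and $W_9=[2345,2345;4]$.

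Write $z=B+(e_1\wedge v)\otimes f_4$. The condition is that $q_B$ is regular and
\begin{equation}
\label{eq:S9}
\wedge^2E_{2345}=\langle B_1,B_2,B_3\rangle+v\wedge E_{2345}.
\end{equation}
This equality says that $\gu_9z=W_9$, and it passes to lifts. If it fails, then
$v=0$, or we may assume that $v=e_2$ and $B_1\in e_2\wedge E_{2345}$. Either
property holds for some lift.

If \eqref{eq:S9} holds, we may assume that $v=e_2$ and
$B_j=\omega_j+\sum_{l=1}^3b_{jl}\,e_2\wedge e_{l+2}$, where
$\omega_1,\omega_2,\omega_3$ are $e_4\wedge e_5$, $e_5\wedge e_3$,
$e_3\wedge e_4$. Then $q_B(u)=\sum b_{jl}u_ju_l$. The substitutions
$e_l\mapsto e_l+c_le_2$ ($l=3,4,5$) add an arbitrary alternating matrix to
$(b_{jl})$. Changes of basis in $E_{345}$, compensated in $F_{123}$, act on
$(b_{jl})$ by congruence up to a scalar. Scaling $e_2$ and $e_1$ inversely
multiplies $(b_{jl})$ by any non-zero constant. So the orbits satisfying
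\eqref{eq:S9} correspond to the similarity classes of all ternary quadratic
forms. The regular ones form $\Con(k)$.

\medskip
(5) $\cS_{14}$, $\cS_{70}$. Here $W_{14}=W_{70}=[345,345;34]$ and
\[
Z_{14}=[12,345;34]\oplus[345,345;12],\quad Z_{70}=[12,345;34]\oplus[345,345;2].
\]

We identify $\wedge^2E_{345}$ with $E_{345}^*$. The determinant which this
introduces is absorbed by $\gl(F_{12})$ or $\gl(F_2)$. The conditions are those
of Proposition~\ref{prop:322}, and the sets of orbits are $\Red_2(k)$ and
$\Bil_2(k)$ respectively. We may take $B=e_{133}+e_{243}+e_{144}+e_{254}$.
Suppose that the element $e_1\mapsto a$, $e_2\mapsto b$ of $E_{12}\to E_{345}$
kills $z$. Then
\[
a\wedge e_3+b\wedge e_4=0,\quad a\wedge e_4+b\wedge e_5=0 .
\]
So $a,b\in E_{34}\cap E_{45}=E_4$, and then $a=b=0$. By dimension, this block
gives $W_i$.

\medskip
(6) $\cS_{15}$. Here $W_{15}=[4,5;234]\oplus[123,45;4]$ and
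\[
Z_{15}=[123,45;23]\oplus[123,123;4]\oplus[4,5;1].
\]

Let $B$ and $\xi\in E_{123}^*$ be the first two components. The condition is
that of Proposition~\ref{prop:322}(1), together with the non-vanishing of the
third component. The latter is normalized by scaling $f_1$, so the set of
orbits is $\Bil_2(k)$. The block $F_1\to F_{234}$ gives $[4,5;234]$, and
$E_{123}\to E_{45}$ gives $(\ker\xi\wedge E_{45})\otimes f_4$. Since $B(\xi)$
is invertible, $F_{23}\to F_4$ gives the rest.

\medskip
(7) $\cS_{20}$, $\cS_{36}$, $\cS_{42}$, $\cS_{106}$, $\cS_{107}$, $\cS_{108}$,
$\cS_{110}$, $\cS_{216}$.

In these cases $z$ consists of a pencil and the other components listed below.

\begin{center}\footnotesize
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}
\hline
$i$ & pencil & vectors & square matrices & $W_i$\\ \hline
110 & $[123,45;234]$ & & & $[4,5;234]$\\ \hline
42 & $[123,45;234]$ & & $[4,5;1]$ & $[4,5;234]$\\ \hline
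216 & $[23,45;34]$ & & $[4,5;2]$ & $[4,5;34]$\\ \hline
108 & $[12,45;34]$ & & $[3,45;12]$ & $[4,5;1234]\oplus[3,45;34]$\\ \hline
106 & $[23,45;23]$ & $[1,45;4]$ & $[2,3;4]$ & $[4,5;234]\oplus[23,45;4]$\\ \hline
36 & $[23,45;23]$ & $[1,45;4]$ & $[2,3;4]$, $[4,5;1]$ & $[4,5;234]\oplus[23,45;4]$\\ \hline
107 & $[23,45;23]$ & $[1,23;4]$ & $[4,5;1]$ & $[4,5;234]\oplus[123,45;4]\oplus[2,3;4]$\\ \hline
20 & $[12,34;34]$ & $[34,5;1]$, $[12,5;2]$ & $[3,4;2]$ & $[34,5;234]\oplus[3,4;34]\oplus[12,5;34]$\\ \hline
\end{tabular}
\end{center}

\smallskip
The square matrices have size $1$, except for $i=108$ where the size is $2$.
The condition is that the pencil is square-free, the vectors are generic for
it, and the matrices are invertible. It is detected by lifts.

We bring the pencil to $A_L$ and normalize the vectors by
\eqref{eq:cube-stab}. The matrices can then be normalized without changing the
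other components. For $[4,5;1]$, $[4,5;2]$ and $[3,45;12]$ we use $\gl(F_1)$,
$\gl(F_2)$ and $\gl(F_{12})$. For $[2,3;4]$ we scale $f_4$ and $e_1$ inversely,
and for $[3,4;2]$ we scale $F_{12}$ and $e_5$ inversely. So the set of orbits
is $\Red_3(k)$ for $i=42,110$ and $\Red_2(k)$ in the other cases.

We now check that $\gu_iz=W_i$. Whenever two blocks are used together below,
the conclusion follows from the genericity of a vector.
\begin{itemize}
\item For $i=42,110$ the block $E_{123}\to E_{45}$ gives $W_i$, because
$N_LL=L$. For $i=216$ the same holds for $E_{23}\to E_{45}$.
\item For $i=108$ the blocks $E_{12}\to E_{45}$, $E_3\to E_{45}$,
$F_{12}\to F_{34}$ give $[4,5;34]$, $[4,5;12]$, $[3,45;34]$ respectively.
\item For $i=36,106$ the block $E_1\to E_{45}$ gives $[4,5;4]$. Next
$E_1\to E_{23}$ and $F_{23}\to F_4$ together give $[23,45;4]$. Then
$E_{23}\to E_{45}$ gives $[4,5;23]$.
\item For $i=107$ the block $F_1\to F_{234}$ gives $[4,5;234]$, and
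$E_1\to E_{23}$ gives $[2,3;4]$. Next $E_1\to E_{45}$ and $F_{23}\to F_4$
together give $[23,45;4]$. Then $E_{23}\to E_{45}$ gives $[1,45;4]$.
\item For $i=20$ the blocks $F_1\to F_{34}$ and $E_{12}\to E_5$ together give
$[34,5;34]$. The maps $E_{12}\to E_{34}$ which kill the generic vector in
$E_{12}$ give $[3,4;34]$, and the whole block then gives $[34,5;2]$. Finally
$F_2\to F_{34}$ and $E_{34}\to E_5$ together give $[12,5;34]$.
\end{itemize}

\medskip
(8) $\cS_{37}$. Here $W_{37}=[4,5;12]\oplus[23,45;34]\oplus[4,5;34]$ and
\[
Z_{37}=[23,45;12]\oplus[1,45;34]\oplus[2,3;34].
\]

The components of $z$ are a cube $A$, a matrix $B\in E_{45}\otimes F_{34}$ and
a vector $v\in F_{34}$. Taking the exterior product in $F_{34}$ gives a vector
$B\wedge v\in E_{45}$. The condition is that $A$ is square-free, $B$ is
invertible and $B\wedge v$ is generic for $A$. It is detected by lifts, since
$v\mapsto B\wedge v$ is bijective for invertible $B$.

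Write $L=k[t]/(t^2-bt-a)$. We bring $A$ to $A_L$, using the basis $1,t$ in
$E_{23}^*$ and $E_{45}^*$ and putting $f_2=1$, $f_1=t$. We move $B\wedge v$
into $E_5$ by \eqref{eq:cube-stab}, normalize $B$ by $\gl(F_{34})$, and scale
$F_{34}$ and $e_1$ inversely. So $M_{37\,k}\backslash\cZ_{37}(k)\cong\Red_2(k)$,
with representatives
\[
z=e_{242}+e_{251}+e_{341}+be_{351}+ae_{352}+e_{143}+e_{154}+e_{233}.
\]

For the grading by $\theta_{37}$, both $\gu_{37}$ and $W_{37}$ have two graded
pieces. The higher piece $E_1\to E_{45}$ maps onto the higher piece $[4,5;34]$.
In the lower piece, the image of the blocks $E_{23}\to E_{45}$,
$E_1\to E_{23}$ and $F_{12}\to F_4$ is spanned by
\begin{gather*}
e_{343}-e_{451},\quad e_{353}+e_{452},\quad e_{243}+be_{451}+ae_{452},\quad
e_{253}-e_{451},\\
e_{254}+e_{243},\quad e_{354}+e_{343},\quad e_{344}+e_{254}+be_{354},\quad
e_{244}+ae_{354}.
\end{gather*}
These eight vectors span a complement of $C=[4,5;12]$ in $C\oplus[23,45;34]$.
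The image of the remaining block $F_{12}\to F_3$ is spanned by
$e_{253}+e_{343}+be_{353}$ and $e_{243}+ae_{353}$. Modulo the eight vectors,
these two are
\[
2e_{451}-be_{452},\quad -be_{451}-2ae_{452}.
\]
Their determinant is $-(b^2+4a)$. So $\gu_{37}z=W_{37}$ if $L$ is \'etale, and
then there is one orbit over $L$.

If $L$ is inseparable, then $2=b=0$ and $W_{37}=\gu_{37}z\oplus C$. By
Lemma~\ref{lem:unipotent}, every orbit over $L$ meets $z+C$. Let
$\alpha\in L^\times$ act by $\alpha^{-1}$ on $E_{23}$, by $\alpha$ on $F_{12}$,
by $\mathrm N_{L/k}(\alpha)$ on $F_{34}$, by $\mathrm N_{L/k}(\alpha)^{-1}$ on
$E_1$, and trivially on $E_{45}$. This fixes $z$ and acts on $C\cong L$ by
multiplication by $\alpha$. As $L$ is a field, the points $z+c$ with
$0\ne c\in C$ lie in one orbit.

This is not the orbit of $z$. Indeed, if $umz=z+c$ with $u\in U_{37\,k}$ and
$m\in M_{37\,k}$, then $mz=z$. The component of $uz-z$ in the lower piece lies
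in $\gu_{37}z$, so $c=0$. Hence there are exactly two orbits over $L$, those of
$z$ and $z+e_{452}$. We assign them to the first and the second summand of
$\Red_2(k)\amalg\Ins_2(k)$ respectively.

\medskip
Theorem~\ref{thm:main} follows from these cases, Corollary~\ref{cor:empty} and
Propositions~\ref{prop:S1}, \ref{prop:S0}, \ref{prop:SP}.

\begin{proof}[Proof of Corollary~\ref{cor:count}]
Over a perfect field of characteristic $2$, a non-degenerate symmetric bilinear
form is alternating or has an orthonormal basis. So $\Bil_2(k)$ has two
elements and $\Bil_3(k)$ has one. If $k=\kb$, then $\Bil_2(k)$ in
characteristic $2$ is the only set in Theorem~\ref{thm:main} with more than one
element. This gives $63$ and $65$. If $k$ is finite, the sets $\Red_2(k)$,
$\Red_3(k)$, $\Red_5(k)$, $\Bil_2(k)$, $\Bil_3(k)$, $\Con(k)$ have
$2,3,7,2,1,1$ elements. The total is
$1+7+42+11\cdot2+3\cdot3+2\cdot2+1+2=88$.
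\end{proof}

\section{Inseparable orbits}
\label{sec:inseparable}

We now prove Theorem~\ref{thm:geometric}. For a separable orbit, the condition
which defines $\cZ_i(k)$ remains true over $\kb$. So the orbit lies in
$\cS_i(\kb)=S_{i\,\kb}$.

For the inseparable orbits we compute over $\kb$. The $\gl_4$-orbit of a point
is determined by the subspace of $\wedge^2E$ spanned by its four components.
We describe this subspace by generators, writing $ab$ for $e_a\wedge e_b$.

\subsection{The case $i=0$}

The following subspaces come from points of $Z_j^{\sst}$ in every
characteristic. For $j=33,50$ the point is $R(j)$, and the others satisfy the
conditions of Section~\ref{sec:nonempty}. The third column lists the Pfaffians
up to sign, where $u_r$ is the coefficient of the $r$-th generator. The last
column describes $X_x$ as in Theorem~\ref{thm:geometric}(1), and $*$ stands for
$\kb[s,t]/(s^2,t^2)\times\kb$.

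\begin{center}\footnotesize
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|l|c|}
\hline
$j$ & subspace & Pfaffians & $X_x$\\ \hline
3 & $34{-}35{+}45,\ 13,\ 24{-}14,\ {-}25$ &
$u_1(u_3{-}u_4),\ u_1(u_2{-}u_3),\ u_3u_4,\ u_2u_4,\ u_2u_3$ & $(2,1,1,1)$\\ \hline
37 & $24,\ 35,\ 14{-}23,\ 15{+}23$ &
$u_1u_2,\ u_2u_3,\ u_1u_4,\ u_4(u_4{-}u_3),\ u_3(u_4{-}u_3)$ & $(2,2,1)$\\ \hline
20 & $35{+}45,\ 15{+}25{+}34,\ 13,\ 24$ &
$u_2^2{-}u_1u_4,\ u_2^2{+}u_1u_3,\ u_2u_4,\ u_2u_3,\ u_3u_4$ & $(3,1,1)$\\ \hline
33 & $35,\ 25{+}34,\ 15{+}24,\ 13{+}14$ &
$u_2^2{-}u_1u_3,\ u_2u_3{-}u_1u_4,\ u_3^2{-}u_2u_4,\ u_2u_4,\ u_3u_4$ & $(4,1)$\\ \hline
50 & $35,\ 25{+}34,\ 15{+}24,\ 14{+}23$ &
$u_2^2{-}u_1u_3,\ u_2u_3{-}u_1u_4,\ u_3^2{-}u_2u_4,\ u_3u_4,\ u_4^2$ & $(5)$\\ \hline
15 & $45,\ 24{+}35,\ 15{+}34,\ 12$ &
$u_2^2,\ u_3^2,\ u_1u_4{+}u_2u_3,\ u_2u_4,\ u_3u_4$ & $*$\\ \hline
\end{tabular}
\end{center}

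\smallskip
Suppose that $Q\in\Red_5(k)$ is not \'etale. Its inseparable field factors have
degree $2$ or $4$ in characteristic $2$, degree $3$ in characteristic $3$, and
degree $5$ in characteristic $5$. They are simple extensions, except for the
fields $k(\sqrt a,\sqrt b)$ in characteristic $2$. So $Q\otimes\kb$ is one of
the six algebras in the table. Theorem~\ref{thm:casnati} over $\kb$ now proves
part (1).

\subsection{The other cases}

Put $p=\ch(k)$. If the orbit corresponds to an algebra $L$, then
$\overline L=L\otimes\kb$ is $\kb[t]/(t^2)$ or $\kb[t]/(t^2)\times\kb$ for
$p=2$, and $\kb[t]/(t^3)$ for $p=3$. The normal forms of
Section~\ref{sec:nonempty} which involve $A_L$ are built from the
multiplication, the form $\tau$, and units. The reductions to them use only
units, $\gl_2(L)$ and changes of basis which do not involve $L$. So they apply
to $\overline L$ as well, and we may choose $\tau$ and the bases over $\kb$.

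For $\kb[t]/(t^n)$ we use the basis $1,\dots,t^{n-1}$, and the basis $1,t$ of
$N$. For $\kb[t]/(t^2)\times\kb$ we use the basis $(1,0),(t,1)$ of $N$ and the
basis $(1,0),(t,0),(0,1)$ of $X$, except that for $i=3$ the first vector of the
latter basis is $\xi=(1,1)$.

Four indices are handled differently. For $i=35$ we take the orthogonal
complement of the subspace for $i=256$. For $i=14$ we use the uniqueness of the
non-reduced subalgebra up to conjugacy, from the proof of
Proposition~\ref{prop:322}. For $i=9$ and $131$, a regular conic which is not
smooth has zero polar form. So $q_B$ is anisotropic over $k$ and is a non-zero
square over $\kb$. For $i=9$ this determines the orbit over $\kb$, by case (4)
of Section~\ref{sec:nonempty}. For $i=131$, anisotropy implies \eqref{eq:S9}
for any rational $v\ne0$, since $v\wedge E_{2345}$ is totally isotropic. So the
subspace is obtained from that for $i=9$ by omitting the last generator.

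This gives the third column below. The permutation $e_a\mapsto e_{\sigma(a)}$,
written as $\sigma(1)\cdots\sigma(5)$, takes it to the fifth column.

\begin{center}\footnotesize
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|l|c|l|c|}
\hline
$p$&$i$& subspace over $\kb$ & $\sigma$ & image & $j$\\ \hline
2&3& $13,\ 14{+}23,\ 23{+}25,\ 45$ &21435& $24,\ 35,\ 14{+}23,\ 15{+}23$ &37\\
2&5& $13,\ 14{+}23,\ 25,\ 45$ &41325& $15,\ 25,\ 34,\ 13{+}24$ &121\\
2&9& $35,\ 45,\ 25{+}34,\ 12$ &12345& $35,\ 45,\ 25{+}34,\ 12$ &224\\
2&14& $13{+}24,\ 14{+}25,\ 35,\ 45$ &21345& $45,\ 35,\ 15{+}24,\ 14{+}23$ &151\\
2&20& $13,\ 14{+}23,\ 45,\ 25{+}34$ &31425& $25,\ 15{+}24,\ 34,\ 14{+}23$ &40\\
2&35& $24,\ 25{+}34,\ 23,\ 45$ &15243& $45,\ 24{+}35,\ 25,\ 34$ &105\\
2&36& $24,\ 25{+}34,\ 15{+}23,\ 45$ &13254& $45,\ 35,\ 25{+}34,\ 14{+}23$ &150\\
2&37& $24,\ 25{+}34,\ 14{+}23,\ 15$ &14352& $45,\ 24{+}35,\ 15{+}34,\ 12$ &15\\
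2&42& $14,\ 15{+}24,\ 35,\ 45$ &21354& $45,\ 25,\ 15{+}24,\ 34$ &113\\
2&106& $24,\ 25{+}34,\ 15{+}23$ &23154& $35,\ 15{+}34,\ 13{+}24$ &75\\
2&107& $24,\ 25{+}34,\ 13,\ 45$ &13254& $35,\ 45,\ 25{+}34,\ 12$ &224\\
2&108& $14,\ 15{+}24,\ 34,\ 35$ &21354& $35,\ 25,\ 34,\ 15{+}24$ &227\\
2&110& $14,\ 15{+}24,\ 35$ &21354& $25,\ 15{+}24,\ 34$ &178\\
2&131& $35,\ 45,\ 25{+}34$ &12345& $35,\ 45,\ 25{+}34$ &258\\
2&216& $24,\ 25{+}34,\ 45$ &13254& $35,\ 45,\ 25{+}34$ &258\\
2&256& $24,\ 25{+}34$ &15243& $45,\ 24{+}35$ &280\\ \hline
3&3& $13,\ 14{+}23,\ 15{+}24,\ 45$ &21543& $25,\ 15{+}24,\ 34,\ 14{+}23$ &40\\
3&42& $14,\ 15{+}24,\ 25{+}34,\ 45$ &32154& $45,\ 35,\ 25{+}34,\ 15{+}24$ &152\\
3&110& $14,\ 15{+}24,\ 25{+}34$ &32154& $35,\ 25{+}34,\ 15{+}24$ &217\\ \hline
\end{tabular}
\end{center}

\smallskip
For $j=15,37$ the image is the subspace in the previous table. For the other
$j$ it is spanned by the components of the point $R(j)\in Z_j^{\sst}$ given in
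\cite[\S12]{TY3}.

The row $i=37$ concerns the orbit of $z$. For the orbit of $z+e_{452}$, the
component in $C$ is a unit of $\overline L$, and we obtain the subspace with
generators $24+45$, $25+34$, $14+23$, $15$. In characteristic $2$ its Pfaffians are
\[
u_2^2+u_1u_3,\quad u_2u_4,\quad u_2u_3+u_1u_4,\quad u_3u_4,\quad u_3^2 .
\]
They define $\spec(\kb[t]/(t^4)\times\kb)$. By Theorem~\ref{thm:casnati} and
the first table, this orbit lies in $S_{33}$. Theorem~\ref{thm:geometric} is
proved.

\end{document}
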